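# The sharp rate in the hydrodynamic limit from nonlinear Fokker–Planck to barotropic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the kinetic Fokker–Planck equation with degenerate nonlinear diffusion and local alignment at Knudsen number $\varepsilon$. Carrillo and Koo proved that its entropy solutions, if they exist, converge to a classical barotropic Euler flow with relative entropy $O(\varepsilon^{1/2})$. We prove the bound $O(\varepsilon^2)$ when the strain rate of the flow is Lipschitz, and $O(\varepsilon)$ when it is only bounded. The exponent $2$ is optimal for every flow that is not a rigid motion. We allow vacuum and assume less about the diffusion law. We also identify the Navier–Stokes stress as the first correction to the pressure tensor, and we construct entropy solutions, so the limit becomes unconditional.

## 1. Introduction

Let $\Omega=\mathbb R^N$ or $\mathbb T^N$, with $N\ge1$, and let $0<\varepsilon\le1$. We study
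$$
\mathcal Tf:=\partial_tf+v\cdot\nabla_xf=\frac1\varepsilon\operatorname{div}_vJ,\qquad J=\nabla_vL(f)+(v-u_f)f. \tag{1.1}
$$
Here $\rho_f=\int f\,dv$ and $\rho_fu_f=\int vf\,dv$, with $u_f=0$ where $\rho_f=0$. The pressure tensor is $\Pi_f=\int(v-u_f)\otimes(v-u_f)f\,dv$.

### 1.1. Known results

For linear diffusion, $L(f)=f$, the limit $\varepsilon\to0$ is the isothermal Euler system. The relative entropy method [Da] was applied to it by Berthelin and Vasseur [BV] and by Karper, Mellet and Trivisa [KMT2], with rate $O(\varepsilon^{1/2})$. The best bound we know for entropy solutions is $O(\varepsilon)$, proved by Shvydkoy and Tan [ST] for a model that also contains a nonlocal alignment force.

For degenerate diffusion, the best result we know is that of Carrillo and Koo [CK, Theorem 6.1]. Under five hypotheses (A1)–(A5) on the diffusion law, they bound the macroscopic relative entropy by $C\varepsilon^{1/2}$ for well-prepared data. They assume that entropy solutions exist.

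Existence is known for linear diffusion [KMT1], and for $L(f)=f^m$ when $u_f$ is replaced by $0$ [BDM, BCDQ]. For the latter model, [BDM] also treats the diffusion limit by relative entropy.

### 1.2. Setting

As in [CK], let $\Psi(s)=\int_0^s\psi$ and $L(s)=s\psi(s)-\Psi(s)$. Write $\chi=\psi^{-1}$, extended by $0$ on $(-\infty,0]$. Put $G(k)=\int_0^k\chi$, so that $L=G\circ\psi$. Define
$$
\varrho(k)=\int_{\mathbb R^N}\chi\big(k-\tfrac12|w|^2\big)dw,\qquad p(k)=\int_{\mathbb R^N}G\big(k-\tfrac12|w|^2\big)dw,\qquad \sigma=\frac{\varrho}{\varrho'},\quad\sigma(0)=0 .
$$
Then $p'=\varrho$. The pressure and internal energy are given by $P(\varrho(k))=p(k)$ and $\Phi(\varrho(k))=k\varrho(k)-p(k)$. Thus $k=\Phi'(\varrho(k))$ is the enthalpy and $\sigma(k)=P'(\varrho(k))$. We assume:

* **(D1)** $\psi$ is a homeomorphism of $[0,\infty)$, of class $C^1$ on $(0,\infty)$, with $\psi'>0$ there.
* **(D2)** For some $\Lambda\ge1$, $\ \Lambda^{-1}\chi'(s)\le\chi'(s')\le\Lambda\chi'(s)$ whenever $0<s\le s'\le2s$.
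* **(D3)** If $N=1$, then $\sigma$ is Lipschitz.

Conditions (D1)–(D2) are (A1)–(A3) of [CK], with $C^1$ in place of $C^3$. Condition (D3) follows from their (A5), and nothing of this kind is assumed for $N\ge2$. Their (A4), the convexity of $L$, is dropped. All laws $L(f)=f^m$ with $m>1$ are covered. For these, $P(\rho)=c\rho^\gamma$ with $\frac1{\gamma-1}=\frac1{m-1}+\frac N2$.

**Entropy solutions.** Put
$$
\mathcal H(f)=\iint\big(\Psi(f)+\tfrac12|v|^2f\big)dv\,dx,\qquad \mathsf D=\int\frac{|J|^2}{f}\,dv\quad(0/0=0).
$$
Let $f_0\ge0$ have finite mass and $\mathcal H(f_0)<\infty$. An *entropy solution* on $[0,T]$ is a function $f\ge0$ such that:

* $(1+|v|^2)f$ and $\Psi(f)$ belong to $L^\infty(0,T;L^1)$, and $L(f),\nabla_vL(f)\in L^1_{\rm loc}$;
* (1.1) holds in distributions with initial datum $f_0$;
* for a.e. $t$,
$$
\mathcal H(f(t))+\frac1\varepsilon\int_0^t\!\!\int\mathsf D\,dx\,ds\le\mathcal H(f_0). \tag{1.2}
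$$

**Strong Euler solutions.** A *strong solution* is a pair $(h,u)\in W^{1,\infty}((0,T)\times\Omega)$ with $h\ge0$ and $\rho:=\varrho(h)\in L^\infty(0,T;L^1)$ that satisfies
$$
(\partial_t+u\cdot\nabla)h+\sigma(h)\operatorname{div}u=0,\qquad(\partial_t+u\cdot\nabla)u+\nabla h=0\quad\text{a.e.} \tag{1.3}
$$
On $\{\rho>0\}$ this is the Euler system with pressure $P$. Every classical solution with finite mass, $0<\rho\in L^\infty$ and $u\in W^{1,\infty}$ is a strong solution. In vacuum we keep the velocity equation, as in [MUK].

Let $S=\frac12(\nabla u+\nabla u^{\mathsf T})$ be the strain rate, and let
$$
\omega(r)=\operatorname*{ess\,sup}_{|(t,x)-(t',x')|\le r}|S(t,x)-S(t',x')|\le2\|S\|_\infty .
$$

**Relative entropy.** We write
$$
w=v-u,\qquad z=\tfrac12|w|^2,\qquad\phi=h-z,\qquad M=\chi(\phi),
$$
$$
e(f|\phi)=\Psi(f)-\phi f+G(\phi)\ge0,\qquad\mathsf E=\int e(f|\phi)\,dv,\qquad\mathcal E(t)=\int\mathsf E\,dx .
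$$
Put $h_f=\varrho^{-1}(\rho_f)$ and $R_f=\int e(f\,|\,h_f-\frac12|v-u_f|^2)\,dv\ge0$. Expanding the square gives
$$
\mathsf E=R_f+\eta,\qquad\eta=\tfrac12\rho_f|u_f-u|^2+\Phi(\rho_f|\rho), \tag{1.4}
$$
where $\Phi(r|\rho)=\Phi(r)-\Phi(\rho)-\Phi'(\rho)(r-\rho)$. The quantity estimated in [CK] is $\int\eta\,dx\le\mathcal E$. Their hypotheses (H1)–(H2) on the data say that $\mathcal E(0)=O(\varepsilon^{1/2})$.

### 1.3. New results

**Theorem 1 (rate).** *Assume (D1)–(D3). Let $(h,u)$ be a strong solution and $f$ any entropy solution. Let $K$ bound $\|(h,u)\|_{W^{1,\infty}}$, $\|\rho\|_{L^\infty_tL^1_x}$ and $\|f_0\|_{L^1}$. Then*
$$
\operatorname*{ess\,sup}_{0<t<T}\mathcal E(t)+\int_0^T\!\!\int\mathsf D\,dx\,dt\le C\Big(\mathcal E(0)+\varepsilon^2+\varepsilon\,\omega(\sqrt\varepsilon)^2\Big), \tag{1.5}
$$
*where $C=C(N,\psi,T,K)$.*

The error beyond $\mathcal E(0)$ is therefore always $O(\varepsilon)$. It is $O(\varepsilon^{1+\alpha})$ if $S\in C^{0,\alpha}$, and $O(\varepsilon^2)$ if $S$ is Lipschitz.

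For a matrix $A$, let $A^\circ=A-\frac1N(\operatorname{tr}A)\mathbb I$.

**Theorem 2 (viscous stress and optimality).** *In Theorem 1, assume also that $S$ is Lipschitz and $\mathcal E(0)\le C_0\varepsilon^2$. Let*
$$
\Sigma=P(\rho)S^\circ+\xi(\rho)(\operatorname{div}u)\,\mathbb I,
$$
*where the bulk viscosity $\xi$ is given by (5.1). For all small $\varepsilon$ the following hold, with constants independent of $\varepsilon$.*

*(a) $\ \|\Pi_f-P(\rho_f)\mathbb I+\varepsilon\Sigma\|_{L^1((0,T)\times\Omega)}\le C\varepsilon^{3/2}$.*

*(b) Unless $\rho S=0$ a.e., there is $c>0$ such that $\int_0^T\!\int\eta\,dx\,dt\ge c\,\varepsilon^2$.*

**Theorem 3 (existence).** *Assume (D1). Let $0\le f_0\in L^\infty$ with $(1+|v|^2)f_0\in L^1$. Then an entropy solution exists for all $\varepsilon,T>0$.*

For example, take $f_0=M|_{t=0}$ for a flow with $S$ Lipschitz and $\rho S\not\equiv0$. Then entropy solutions exist, and for small $\varepsilon$ every one of them satisfies
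$$
c\,\varepsilon^2\le\operatorname*{ess\,sup}_t\int\eta\,dx\le\operatorname*{ess\,sup}_t\mathcal E(t)\le C\varepsilon^2 .
$$
For the same data, [CK] gives the upper bound $C\varepsilon^{1/2}$.

By Lemma 6 below, the distribution itself then converges at first order:
$$
\iint(h+|v-u|^2)|f-M|\,dv\,dx\le C\varepsilon .
$$
For power laws, the elementary inequalities of [CK, §6.4] give $\|\rho_f-\rho\|_{L^\infty_tL^\gamma_x}\le C\varepsilon^{\min(1,2/\gamma)}$. This exponent is four times that of [CK, Corollary 6.3].

The method also improves the rate for linear diffusion. In that case $\Psi(f)=f\log f-f$, $\chi=G=\exp$ and $\sigma\equiv1$. The enthalpy $h$ may have either sign, and $e(f|\phi)=f\log(f/M)-f+M$.

**Theorem 4 (linear diffusion).** *Let $L(f)=f$ and $\Omega=\mathbb T^N$. Let $(h,u)\in W^{1,\infty}$ solve (1.3), with $S$ Lipschitz. For small $\varepsilon$, every entropy solution satisfies $\operatorname{ess\,sup}_t\mathcal E(t)\le C(\mathcal E(0)+\varepsilon^2)$.*

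We do not treat initial layers or shocks.

### 1.4. Method

The works [BV, KMT2, CK, ST] estimate the stress defect $\Pi_f-P(\rho_f)\mathbb I$ in absolute value. By Theorem 2(a), this defect really has size $\varepsilon$, so such an estimate cannot give more than $\mathcal E=O(\varepsilon)$. We cancel its leading part instead, in two steps.

First, Proposition 8 writes the defect exactly as an integral against the flux $J$, plus a remainder that is *linear* in $R_f$. For linear and power laws this is an integration by parts (compare [KMT2, CKS]). For general laws we solve a cell problem on every energy shell, using the additional energy variable of [KS, CK]. No logarithmic Sobolev inequality is needed.

Second, we add to $\mathcal E$ a Chapman–Enskog corrector with compact support in $v$, and complete a square with the dissipation. Correctors are classical in Hilbert expansions for smooth solutions [Ca], in hypocoercivity [DMS] and in diffusive limits [LT, BDM]. Ours is used only as a test function, so it requires no regularity or higher moments of $f$.

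## 2. Preliminaries

Put $n=N/2$. In Sections 2 and 3, constants depend only on $N$ and $\psi$. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$.

**Lemma 5.** *For $k>0$ and $\lambda\ge1$,*
$$
k\chi'(k)\le2\Lambda\chi(k),\qquad\chi(\lambda k)\le\lambda^{2\Lambda}\chi(k), \tag{2.1}
$$
$$
\varrho(k)\asymp k^n\chi(k),\qquad\sigma(k)\asymp k,\qquad p(k)\asymp k\varrho(k).
$$
*Moreover, $\sigma$ is Lipschitz on $[0,\infty)$ in every dimension.*

*Proof.* By (D2), $\chi(k)\ge\int_{k/2}^k\chi'\ge k\chi'(k)/(2\Lambda)$. Integrating $\chi'/\chi$ gives the second part of (2.1). Splitting the integral at $k/2$ now gives
$$
\int_0^k\chi'(s)(k-s)^\alpha\,ds\asymp k^\alpha\chi(k)\qquad(\alpha>-1).
$$
In polar coordinates, $\varrho$ and $\varrho'$ are constant multiples of this integral with $\alpha=n$ and $\alpha=n-1$. Together with $p=\int_0^k\varrho$, this gives the three equivalences.

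If $N\ge3$, then $\varrho''$ is a multiple of the integral with $\alpha=n-2$. If $N=2$, it is a multiple of $\chi'$. In both cases $|\varrho''|\lesssim k^{n-2}\chi(k)$, so $\sigma'=1-\varrho\varrho''/(\varrho')^2$ is bounded. The case $N=1$ is (D3). ∎

Integration by parts gives
$$
\int w\otimes w\,\chi(k-z)\,dw=p(k)\mathbb I,\qquad\int w\otimes w\,\chi'(k-z)\,dw=\varrho(k)\mathbb I. \tag{2.2}
$$
We will use two representations of the relative entropy:
$$
e(f|\phi)=\int_{\chi(\phi)}^f(\psi(r)-\phi)\,dr=\int_0^\infty|s-\phi|\,\big|\mathbf 1_{s<\psi(f)}-\mathbf 1_{s<\phi}\big|\,\chi'(s)\,ds. \tag{2.3}
$$
Let $\lambda\ge0$. For $r$ outside $[\chi(\phi-\lambda),\chi(\phi+\lambda)]$ we have $|\psi(r)-\phi|\ge\lambda$. Hence
$$
\lambda|f-\chi(\phi)|\le e(f|\phi)+\lambda\big[\chi(\phi+\lambda)-\chi(\phi-\lambda)\big]. \tag{2.4}
$$

Call $f=f(v)\ge0$ *admissible* if $(1+|v|^2)f+\Psi(f)\in L^1$, $L(f)\in W^{1,1}_{\rm loc}$ and $\mathsf D<\infty$. An entropy solution is admissible for a.e. $(t,x)$.

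For admissible $f$, the Cauchy–Schwarz inequality gives $(1+|v|)J\in L^1$, and hence $(1+|v|)\nabla L(f)\in L^1$. Since $\operatorname{div}w=N$, we have
$$
N\int|F|\,dv\le\int|w||\nabla F|\,dv\qquad(F\in W^{1,1}). \tag{2.5}
$$
Apply this to $F=\min(L(f),j)\le C_jf$ and let $j\to\infty$. We obtain $L(f)\in W^{1,1}$. In particular, $\int J\,dv=0$.

Until the end of Section 3, $f$ is admissible and $(h,u)\in[0,\infty)\times\mathbb R^N$ is fixed. We abbreviate $P=P(\rho)=p(h)$ and put $\ell=1+\log_+(h/z)$.

**Lemma 6.** *We have*
$$
\int(z+h\ell)|f-M|\,dv\lesssim\mathsf E+\sqrt{P\mathsf E},\qquad\int zf\,dv\lesssim P+\mathsf E, \tag{2.6}
$$
$$
\mathsf N:=\int\big(z|f-M|+|L(f)-L(M)|\big)dv\lesssim\sqrt{(P+\mathsf E)(\mathsf E+\mathsf D)}. \tag{2.7}
$$

*Proof.* On $\{z>2h\}$ we have $M=0$, $\ell=1$ and $e(f|\phi)\ge(z-h)f\ge\frac13(z+h)f$. This handles that region, and also the case $h=0$.

On $\{z\le2h\}$ we have $z\le2h\ell$. Use (2.4) with $\lambda=\delta h\ell$, where $0<\delta\le\frac14$:
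$$
\int h\ell|f-M|\,dv\le\frac{\mathsf E}\delta+\int h\ell\big[\chi(\phi+\delta h\ell)-\chi(\phi-\delta h\ell)\big]dv .
$$
On $\{z\ge h/2\}$ we have $\ell\le2$. This region contributes at most $2h[\varrho(h+2\delta h)-\varrho(h-2\delta h)]\lesssim\delta P$ to the last integral.

On $\{z<h/2\}$ the bracket is $\lesssim\delta\ell^{2\Lambda+1}\chi(h)$. If $\delta\ell\le\frac14$, this follows from the mean value theorem and (2.1). Otherwise it follows from $\chi(2h\ell)\le(2\ell)^{2\Lambda}\chi(h)$. Since $\int_{z<h/2}\ell^{2\Lambda+2}dv=Ch^n$, this region also contributes $\lesssim\delta P$.

Optimizing in $\delta$ gives the first bound in (2.6). The second follows from it and (2.2).

Finally, $\nabla L(M)=-wM$, so
$$
\nabla\big(L(f)-L(M)\big)=J-w(f-M)+(u_f-u)f .
$$
Now (2.7) follows from (2.5), the Cauchy–Schwarz inequality, (2.6) and $\rho_f|u_f-u|^2\le2\mathsf E$. ∎

## 3. An exact formula for the stress

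For $0<z<k$ define
$$
q(y,k)=\tfrac12\Big(\frac yn-\sigma(k)\Big)y^{n-1},\qquad Y(z,k)=\int_z^k\chi'(k-y)\,q(y,k)\,dy,\qquad b(z,k)=\frac{Y(z,k)}{z^n\chi(k-z)} .
$$
By (2.2) and the definition of $\sigma$,
$$
\int_0^k\chi'(k-y)\,q(y,k)\,dy=0. \tag{3.1}
$$
For a symmetric matrix $A$, put
$$
g_A(w,k)=w\cdot Aw-\sigma(k)\operatorname{tr}A,\qquad X_A(w,k)=A^\circ w+(\operatorname{tr}A)\,b(z,k)\,w .
$$
Since $\operatorname{div}_w(\beta(z)w)=2z^{1-n}(z^n\beta)'$, the field $X_A$ solves the cell problem
$$
-\operatorname{div}_w\big(\chi(k-z)X_A(w,k)\big)=\chi'(k-z)\,g_A(w,k)\qquad(0<z<k). \tag{3.2}
$$

**Lemma 7.** *The function $b$ is locally Lipschitz, with $|b|\lesssim1$ and $|\partial_zb|+|\partial_kb|\lesssim1/z$. In particular, it extends continuously to $0<z\le k$.*

*Proof.* Put $d=k-z$ and $\dot q=(\partial_y+\partial_k)q$. By Lemma 5, for $0<y\le k$,
$$
|q|\lesssim ky^{n-1},\qquad|\partial_yq|+|\dot q|\lesssim y^{n-1}+|n-1|\,ky^{n-2}.
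$$
The formula $Y=\int_0^d\chi'(s)q(k-s,k)\,ds$ shows that $Y$ is locally Lipschitz, and that
$$
\dot Y:=(\partial_z+\partial_k)Y=\int_z^k\chi'(k-y)\,\dot q(y,k)\,dy .
$$
Moreover,
$$
\partial_zb=-\frac nzb+\frac{\chi'(d)}{\chi(d)}\big(b-z^{-n}q(z,k)\big),\qquad(\partial_z+\partial_k)b=-\frac nzb+\frac{\dot Y}{z^n\chi(d)} .
$$
Since $\chi'(d)/\chi(d)\lesssim1/d$, it suffices to prove
$$
\text{(i) }|b|\lesssim1,\qquad\text{(ii) }|b-z^{-n}q(z,k)|\lesssim d/z,\qquad\text{(iii) }|\dot Y|\lesssim z^{n-1}\chi(d).
$$

*Case $z\ge k/2$.* The quantities $z^nb$ and $\dot Y/\chi(d)$ are the averages of $q$ and $\dot q$ over $y\in[z,k]$ for the probability measure $\chi'(k-y)\,dy/\chi(d)$. On this interval $|q|\lesssim k^n$ and $|\partial_yq|+|\dot q|\lesssim k^{n-1}$. This gives (i)–(iii).

*Case $z<k/2$.* Here $d\asymp k$ and $\chi(d)\asymp\chi(k)$. Also $\chi'(k-y)\lesssim\chi(k)/k$ for $y\le k/2$. By (3.1), $Y=-\int_0^z\chi'(k-y)q\,dy$, so $|Y|\lesssim\chi(k)z^n$. This is (i). Then (ii) follows from $|z^{-n}q(z,k)|\lesssim k/z$. For (iii) we distinguish three cases.

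* If $N=1$, then $|\dot Y|\lesssim\chi(k)\int_z^{k/2}y^{-3/2}dy+\chi(k)k^{-1/2}\lesssim\chi(k)z^{-1/2}$.
* If $N=2$, then $|\dot q|\lesssim1$, so $|\dot Y|\lesssim\chi(k)$.
* If $N\ge3$, then $q(0,k)=0$. Differentiating $\int_0^k\chi'(s)q(k-s,k)\,ds=0$ in $k$ gives $\int_0^k\chi'(k-y)\dot q\,dy=0$. Hence $|\dot Y|=\big|\int_0^z\chi'(k-y)\dot q\,dy\big|\lesssim\chi(k)z^{n-1}$. ∎

For $a\ge0$ put $Z_A(w,a)=X_A(w,z+a)$, with $Z_A(0,a)=0$. Lemma 7 gives
$$
|Z_A|\lesssim|A||w|,\qquad|Z_A(w,a)-Z_A(w',a)|\lesssim|A||w-w'|,\qquad|w||\partial_aZ_A|\lesssim|A|. \tag{3.3}
$$
Note that $Z_A(w,\psi(M))=X_A(w,h)$ wherever $M>0$.

We record a consequence of these bounds. Suppose that two fields $V_1(w,a)$ and $V_2(w,a)$ satisfy $|V_i|\le C|w|$ and $|w||\partial_aV_i|\le C$. Then $|\partial_a(\chi(a)V_1\cdot V_2)|\le C'(z\chi'(a)+\chi(a))$. Integrating in $a$ between $\psi(M)$ and $\psi(f)$ gives
$$
\Big|\int f\,(V_1\cdot V_2)(w,\psi(f))\,dv-\int M\,(V_1\cdot V_2)(w,\psi(M))\,dv\Big|\le C'\,\mathsf N. \tag{3.4}
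$$

**Proposition 8.** *For every admissible $f$ there is a number $Q_f$, with $|Q_f|\le\operatorname{Lip}(\sigma)R_f$, such that for all symmetric $A$*
$$
A:\big(\Pi_f-P(\rho_f)\mathbb I\big)=\int Z_A\big(v-u_f,\psi(f)\big)\cdot J\,dv+Q_f\operatorname{tr}A. \tag{3.5}
$$

*Proof.* In this proof $w=v-u_f$, so that $J=\nabla L(f)+wf$. If $\operatorname{tr}A=0$, then (3.5) follows from $\int Aw\cdot\nabla L(f)\,dv=0$. It remains to treat $A=\mathbb I/N$.

For $z>0$ and $a\ge0$ define
$$
W(z,a)=\int_0^a\chi(s)\,b(z,z+s)\,ds=z^{-n}\iint_{z<y<k<z+a}\chi'(k-y)\,q(y,k)\,dy\,dk .
$$
The second expression gives
$$
\partial_z(z^nW)=Y(z,z+a)-\int_0^a\chi'(s)\,q(z,z+s)\,ds .
$$
Regard $W$ as a function of $z$ and $\lambda=G(a)$. It is then $C^1$ on $(0,\infty)\times[0,\infty)$, with $\partial_\lambda W=b(z,z+a)$ and $|W|+z|\partial_zW|\lesssim\lambda$.

Now take $a=\psi(f)$, so that $\lambda=L(f)\in W^{1,1}$. The chain rule applies on $\{w\ne0\}$. Writing $b=b(z,z+\psi(f))$, we get
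$$
\begin{aligned}
\operatorname{div}_v\big(wW(z,\psi(f))\big)&=2zfb-\int_0^{\psi(f)}\Big(\frac zn-\sigma(z+s)\Big)\chi'(s)\,ds+b\,w\cdot\nabla L(f)\\
&=b\,w\cdot J-\frac{|w|^2}Nf+\int_0^{\psi(f)}\sigma(z+s)\chi'(s)\,ds .
\end{aligned}
$$
All three terms are integrable; the last is $\lesssim zf+\Psi(f)$.

Test this identity with cutoffs whose gradients are $O(1/|w|)$ and are supported on dyadic annuli tending to $0$ and to $\infty$. Since $|W|\lesssim L(f)\in L^1$, the integral of the divergence vanishes. This proves (3.5) with
$$
Q_f=\int\!\!\int_0^{\psi(f)}\sigma(z+s)\chi'(s)\,ds\,dv-P(\rho_f).
$$

To estimate $Q_f$, let $d\nu=\chi'(s)\,ds\,dv$ on $\{s>0\}$, and put $k=z+s$. The image of $\nu$ under $k$ is $\varrho'(k)\,dk$. Hence
$$
\int_{\{k<h_f\}}\sigma(k)\,d\nu=\int_0^{h_f}\varrho(k)\,dk=P(\rho_f).
$$
The sets $\{k<h_f\}$ and $\{s<\psi(f)\}$ both have $\nu$-measure $\rho_f$. Therefore
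$$
Q_f=\int\big(\sigma(k)-\sigma(h_f)\big)\big(\mathbf 1_{s<\psi(f)}-\mathbf 1_{k<h_f}\big)\,d\nu .
$$
The second formula in (2.3), with $\phi=h_f-z$, gives $|Q_f|\le\operatorname{Lip}(\sigma)R_f$. ∎

We return to the notation $w=v-u$.

**Corollary 9.** *Each of the quantities*
$$
A:\big(\Pi_f-P(\rho_f)\mathbb I\big)\qquad\text{and}\qquad\int g_A(w,h)(f-M)\,dv
$$
*differs from $\int Z_A(w,\psi(f))\cdot J\,dv$ by at most $C|A|(\mathsf E+\sqrt{\mathsf{ED}})$.*

*Proof.* By (3.3), replacing $v-u_f$ by $w$ in (3.5) costs at most $C|A||u_f-u|\int|J|\,dv\lesssim|A|\sqrt{\mathsf{ED}}$. Since $R_f\le\mathsf E$, the first claim follows.

By (2.2), the second quantity minus the first equals
$$
\rho_f(u_f-u)\cdot A(u_f-u)+\operatorname{tr}A\int_\rho^{\rho_f}\big(P'(r)-P'(\rho)\big)dr .
$$
Since $P'=\sigma\circ\Phi'$, the last integral is at most $\operatorname{Lip}(\sigma)\Phi(\rho_f|\rho)$ in absolute value. Now use (1.4). ∎

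## 4. Proof of Theorem 1

Constants may now depend also on $T$ and $K$. Put
$$
r_\varepsilon=\varepsilon^2+\varepsilon\,\omega(\sqrt\varepsilon)^2\lesssim1 .
$$
We write $g_S=g_S(w,h)$ and $X_S=X_S(w,h)$. Note that $P\asymp h\rho\lesssim\rho$.

**Step 1: the relative entropy inequality.** Let $\varphi$ be locally Lipschitz, with $|\varphi|+|\nabla_{t,x}\varphi|\le C(1+|v|)$ and $|\nabla_v\varphi|\le C$. Both $(1+|v|^2)f$ and $J$ are integrable in $(t,x,v)$. Mollification and truncation therefore give, for a.e. $t$,
$$
\Big[\iint f\varphi\Big]_0^t=\int_0^t\!\!\iint\Big(f\,\mathcal T\varphi-\frac1\varepsilon J\cdot\nabla_v\varphi\Big). \tag{4.1}
$$
In particular, mass is conserved.

Take $\varphi=\phi+\frac12|v|^2=h-\frac12|u|^2+u\cdot v$. The term containing $J$ vanishes, because $\int J\,dv=0$. By (1.3), $\mathcal T\varphi=\mathcal T\phi=g_S$. By (1.3) and (2.2),
$$
\partial_tP+\operatorname{div}(Pu)=(P-\rho\sigma(h))\operatorname{div}u=\int g_SM\,dv .
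$$
Since $\mathcal E=\mathcal H(f)-\iint\varphi f+\int P\,dx$, the entropy inequality (1.2) yields
$$
\mathcal E(t)-\mathcal E(0)\le\int_0^t\!\!\int\Big(-\frac{\mathsf D}\varepsilon-\int g_S(f-M)\,dv\Big)dx\,ds. \tag{4.2}
$$

**Step 2: the corrector.** Choose a symmetric Lipschitz matrix field $B(t,x)$ with
$$
\|B\|_\infty\le\|S\|_\infty,\qquad\varepsilon\|S-B\|_\infty^2+\varepsilon^2\|\nabla_{t,x}B\|_\infty^2\lesssim r_\varepsilon. \tag{4.3}
$$
For $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ fixed below, extend $S$ by reflection in time and mollify it at scale $\sqrt\varepsilon$. For $\varepsilon>\varepsilon_0$, take $B=0$.

Fix a smooth function $0\le\zeta\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$
\Theta(w,h,B)=\tfrac12\zeta(z/h)\,w\cdot B^\circ w-(\operatorname{tr}B)\,\mathbf 1_{z<h}\int_{\max(z,\varepsilon h)}^hb(y,h)\,dy,
$$
with $\Theta=0$ when $h=0$. This function is continuous, linear in $B$, and supported in $\{z\le2h\}$. By Lemma 7,
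$$
|\Theta|\lesssim|B|h,\qquad|\nabla_w\Theta|\lesssim|B||w|,\qquad|\partial_h\Theta|\lesssim|B|\min\big(\ell,\,1+\log\tfrac1\varepsilon\big).
$$
Hence $\theta(t,x,v)=\Theta(v-u,h,B)$ is bounded and Lipschitz, and it can be used in (4.1). Moreover,
$$
\nabla_v\theta=X_B(w,h)\quad\text{for }\varepsilon h<z<h. \tag{4.4}
$$

By (2.6), $\varepsilon\int|\theta||f-M|\,dv\lesssim\varepsilon(\mathsf E+\sqrt{P\mathsf E})$. We can therefore fix $\varepsilon_0$ so that
$$
\varepsilon\Big|\iint\theta(f-M)\Big|\le\tfrac12\mathcal E+C\varepsilon^2. \tag{4.5}
$$

Next we estimate $\mathcal T\theta$. On the support of $\theta$, the velocity $v$ is bounded and $|w|\ell\lesssim\sqrt h$. There, (1.3) gives $|\mathcal Tu|\lesssim1$ and $|\mathcal Th|\lesssim h+|w|$. The local Lipschitz bounds on $\Theta$ then give
$$
|\mathcal T\theta|\lesssim(1+\|\nabla_{t,x}B\|_\infty)\,h\ell+\sqrt h .
$$
By (4.3) and (2.6), the first term contributes $\lesssim\sqrt{r_\varepsilon}(\mathsf E+\sqrt{P\mathsf E})\lesssim\mathsf E+r_\varepsilon P$ to $\varepsilon\int|\mathcal T\theta||f-M|\,dv$. For the second term there are two cases.

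* If $h\ge\varepsilon^2$, it contributes $\lesssim\varepsilon h^{-1/2}(\mathsf E+\sqrt{P\mathsf E})\lesssim\mathsf E+\varepsilon^2\rho$.
* If $h<\varepsilon^2$, it contributes $\lesssim\varepsilon^2(\rho+\rho_f)$.

Thus
$$
\varepsilon\int|\mathcal T\theta||f-M|\,dv\lesssim\mathsf E+r_\varepsilon(\rho+\rho_f). \tag{4.6}
$$

**Step 3: the modified entropy.** We claim that
$$
\Big[\iint\theta M\Big]_0^t=\int_0^t\!\!\iint\big(M\,\mathcal T\theta+\theta\chi'(\phi)g_S\big)=\int_0^t\!\!\iint\big(M\,\mathcal T\theta+MX_S\cdot\nabla_v\theta\big).
$$
For the first equality, replace $\chi(s)$ by $\int_0^s\min(\chi',j)$ and let $j\to\infty$. Dominated convergence applies, because $\int|\theta g_S|\chi'(\phi)\,dv\lesssim h^2\varrho'(h)\lesssim P$. The second equality follows from (3.2). There are no boundary terms, since $|MX_S|\lesssim|w|M$ vanishes at $z=0$ and at $z=h$.

Put $\mathcal F=\mathcal E+\varepsilon\iint\theta(f-M)$. Combining the claim, (4.2), and (4.1) with $\varphi=\theta$, we obtain $\mathcal F(t)-\mathcal F(0)\le\int_0^t\!\int\mathcal I\,dx\,ds$, where
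$$
\mathcal I=-\frac{\mathsf D}\varepsilon-\int g_S(f-M)-\int\nabla_v\theta\cdot J-\varepsilon\int MX_S\cdot\nabla_v\theta+\varepsilon\int(f-M)\mathcal T\theta. \tag{4.7}
$$
All integrals in (4.7) are in $v$.

**Step 4: cancellation at order $\varepsilon$.** Set
$$
V=\tfrac12\big(Z_S(w,\psi(f))+\nabla_v\theta\big),\qquad\widetilde{\mathsf D}=\int\frac{|J+\varepsilon fV|^2}f\,dv .
$$
Since $|V|\lesssim|w|$, (2.6) gives
$$
\sqrt{\mathsf D}\le\sqrt{\widetilde{\mathsf D}}+C\varepsilon\sqrt{P+\mathsf E}. \tag{4.8}
$$
By Corollary 9, the first three terms of (4.7) equal
$$
-\frac{\mathsf D}\varepsilon-2\int V\cdot J+O\big(\mathsf E+\sqrt{\mathsf{ED}}\big)=-\frac{\widetilde{\mathsf D}}\varepsilon+\varepsilon\int f|V|^2+O\big(\mathsf E+\sqrt{\mathsf{ED}}\big).
$$
By (3.4), $\int f|V|^2\le\frac14\int M|X_S+\nabla_v\theta|^2+C\mathsf N$. The fourth term of (4.7) turns this sum into a difference:
$$
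\int f|V|^2-\int MX_S\cdot\nabla_v\theta\le\frac14\int M|X_S-\nabla_v\theta|^2+C\mathsf N\lesssim\big(\|S-B\|_\infty^2+\varepsilon\big)P+\mathsf N .
$$
In the last step we used (4.4) and $\int_{z<\varepsilon h}M|w|^2\le2\varepsilon h\rho$.

Put $y^2=\mathsf E+\varepsilon^2P$. By (2.7) and (4.8),
$$
\mathsf E+\sqrt{\mathsf{ED}}+\varepsilon\mathsf N\lesssim y\Big(y+\sqrt{\widetilde{\mathsf D}}\Big).
$$
Young's inequality, (4.3) and (4.6) now give
$$
\mathcal I\le-\frac{\widetilde{\mathsf D}}{2\varepsilon}+C\mathsf E+Cr_\varepsilon(\rho+\rho_f). \tag{4.9}
$$
Integrate in $(t,x)$, use (4.5) at times $0$ and $t$, and apply Gronwall's lemma. This gives
$$
\operatorname*{ess\,sup}_t\mathcal E(t)+\frac1\varepsilon\int_0^T\!\!\int\widetilde{\mathsf D}\,dx\,dt\le C\big(\mathcal E(0)+r_\varepsilon\big). \tag{4.10}
$$
Together with (4.8), this proves (1.5). ∎

## 5. Proof of Theorem 2

Define
$$
\xi(\rho)=\int\chi(h-z)\,b(z,h)^2|w|^2\,dw,\qquad\rho=\varrho(h). \tag{5.1}
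$$
For $\rho>0$ we have $0<\xi(\rho)\lesssim P(\rho)$, because $b(\cdot,h)$ is bounded and not identically zero. For $L(f)=f^m$ one finds $b\equiv\frac1N-\frac{\gamma-1}2$, so that $\xi=N\big(\frac1N-\frac{\gamma-1}2\big)^2P$.

By isotropy and (2.2), for every symmetric $A$,
$$
\int M\,X_A(w,h)\cdot X_S\,dv=A:\Sigma .
$$

**(a)** Since $S$ is Lipschitz, $r_\varepsilon\lesssim\varepsilon^2$. We may therefore run Section 4 with $B=S$ for $\varepsilon\le\varepsilon_0$. By (4.10), (4.8) and (2.7), the integrals over $(0,T)\times\Omega$ satisfy
$$
\iint(\mathsf E+\mathsf D)\lesssim\varepsilon^2,\qquad\iint\widetilde{\mathsf D}\lesssim\varepsilon^3,\qquad\iint\mathsf N\lesssim\varepsilon. \tag{5.2}
$$
Let $|A|\le1$ and $Z_A=Z_A(w,\psi(f))$. Write $J=(J+\varepsilon fV)-\varepsilon fV$. By (2.6),
$$
\Big|\int Z_A\cdot(J+\varepsilon fV)\,dv\Big|\lesssim\sqrt{(P+\mathsf E)\widetilde{\mathsf D}} .
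$$
By (3.4) and (4.4),
$$
\int fZ_A\cdot V\,dv=A:\Sigma+O(\mathsf N+\varepsilon P).
$$
Corollary 9 therefore gives
$$
|\Pi_f-P(\rho_f)\mathbb I+\varepsilon\Sigma|\lesssim\mathsf E+\sqrt{\mathsf{ED}}+\sqrt{(P+\mathsf E)\widetilde{\mathsf D}}+\varepsilon\mathsf N+\varepsilon^2P .
$$
Integrating and using (5.2) proves (a).

**(b)** The function $\Sigma:\nabla u=P|S^\circ|^2+\xi(\rho)(\operatorname{div}u)^2$ is nonnegative, and positive wherever $\rho S\ne0$. Choose $0\le\alpha\in C_c^\infty(0,T)$ with $\iint\alpha\,\Sigma:\nabla u>0$, and put
$$
\varphi=\alpha(t)\big(1-\zeta(h/\delta)\big)u .
$$
This Lipschitz field is supported in $\{h\ge\delta\}$. That set is compact, because $h$ is Lipschitz and $\rho$ is integrable.

In $\iint\Sigma:\nabla\varphi$, the term in which $\zeta$ is differentiated is at most
$$
C\iint_{\{\delta\le h\le2\delta\}}\frac P\delta\lesssim\iint_{\{0<h\le2\delta\}}\rho ,
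$$
which tends to $0$ as $\delta\to0$. We can thus fix $\delta$ so that $c_1:=\iint\Sigma:\nabla\varphi>0$.

Use $v\cdot\varphi$ in (4.1), and subtract the weak form of the Euler momentum equation. By (a),
$$
\iint(\rho_fu_f-\rho u)\cdot\partial_t\varphi+\Big(\rho_fu_f\otimes u_f-\rho u\otimes u+\big(P(\rho_f)-P(\rho)\big)\mathbb I\Big):\nabla\varphi=c_1\varepsilon+O(\varepsilon^{3/2}).
$$
On the support of $\varphi$, the density $\rho$ stays in a compact subset of $(0,\infty)$. Since $\Phi''$ is positive and continuous on $(0,\infty)$, we have $|\rho_f-\rho|\lesssim\eta+\sqrt\eta$ there. It follows that
$$
\rho_f|u_f-u|\le\sqrt{2\rho_f\eta}\lesssim\eta+\sqrt\eta .
$$
As in the proof of Corollary 9, we also have $|P(\rho_f)-P(\rho)|\lesssim\eta+|\rho_f-\rho|$.

The integrand above is therefore $O(\eta+\sqrt\eta)$ on a fixed compact set, and zero elsewhere. Hence
$$
c_1\varepsilon\le C\iint\eta+C\Big(\iint\eta\Big)^{1/2}+C\varepsilon^{3/2}.
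$$
Since $\iint\eta\lesssim\varepsilon^2$, this proves (b) for small $\varepsilon$. ∎

## 6. Proof of Theorem 3

Rescaling $(t,x)$ changes at most the size of the torus, so we may take $\varepsilon=1$. We use two classical results.

**Resolvent** [BBC, BC]. Let $\tau>0$ and $0\le F\in L^1\cap L^\infty(\mathbb R^N)$. There is a distributional solution $g=\mathcal RF\in L^1$ of $g-\tau\Delta L(g)=F$ with $0\le g\le\|F\|_\infty$, and $\mathcal R$ is a contraction in $L^1$.

**Velocity averaging** [DL]. Suppose that $\mathcal TF_i=\operatorname{div}_vj_i$, with $F_i$ and $j_i$ bounded in $L^2$. Then for each $\varphi\in C_c^\infty(\mathbb R^N)$, the averages $\int F_i\varphi\,dv$ are relatively compact in $L^2_{\rm loc}$.

**Step 1: one collision step.** Let $\tau\le\frac12$, and let $F$ be as above with finite second moment. Put $g=\mathcal RF$. Since $L(g)\le\psi(\|F\|_\infty)g$, we have $L(g)\in L^1\cap H^2$. Testing with truncations of $1$ and $|v|^2$ gives
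$$
\int g=\int F,\qquad\int\tfrac12|v|^2g=\int\tfrac12|v|^2F+N\tau\int L(g).
$$
Next, test with $(\psi(g)-\psi(\delta))_+$, which is a Lipschitz function of $L(g)$. Letting $\delta\to0$ and using the convexity of $\Psi$, we get
$$
\int\Psi(g)+\tau\int\frac{|\nabla L(g)|^2}g\le\int\Psi(F).
$$

Let $\mathcal C_\tau g$ be the push-forward of $g$ under $v\mapsto v-\tau(v-u_g)$, and put $\mu=(1-\tau)^{-N}$. This operation preserves mass and multiplies the supremum by $\mu$. It lowers $\int\frac12|v|^2g$ by $\tau(1-\frac\tau2)\int|v-u_g|^2g$. Since $\frac d{d\mu}\big(\Psi(\mu g)/\mu\big)=L(\mu g)/\mu^2$ and $1-\mu^{-1}\le N\tau$,
$$
\int\Psi(\mathcal C_\tau g)=\int\frac{\Psi(\mu g)}\mu\le\int\Psi(g)+N\tau\int L(\mu g).
$$
Define $\mathcal SF=\mathcal C_\tau\mathcal RF$ and $\mathsf H(F)=\int(\Psi(F)+\frac12|v|^2F)\,dv$. We have shown that
$$
\mathsf H(\mathcal SF)+\tau\,\mathsf Q(g)\le\mathsf H(F)+2N\tau\int L(\mu g), \tag{6.1}
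$$
where
$$
\mathsf Q(g)=\int\Big(\frac{|\nabla L(g)|^2}g+\big(1-\tfrac\tau2\big)|v-u_g|^2g\Big)dv .
$$
Moreover,
$$
\frac{\mathcal SF-F}\tau=\operatorname{div}_v\big(\nabla L(g)+j\big),\qquad j=\int_0^1\frac{v-u_g}{1-s\tau}\,\mathcal C_{s\tau}g\,ds. \tag{6.2}
$$
A change of variables gives, for smooth compactly supported $\varphi$,
$$
\int|j|^2\le2\mu\|g\|_\infty\mathsf Q(g),\qquad\Big|\int\big(j-(v-u_g)g\big)\cdot\nabla\varphi\Big|\le2\tau\|\nabla^2\varphi\|_\infty\mathsf Q(g). \tag{6.3}
$$

**Step 2: approximate solutions.** Put $f^\tau(t)=f_0$ for $t\le0$. For $t>0$ solve
$$
\mathcal Tf^\tau=\frac1\tau\Big[(\mathcal Sf^\tau)(t-\tau^2,x-\tau^2v,v)-f^\tau(t,x,v)\Big],
$$
where $\mathcal S$ acts in $v$ at each $(t,x)$. Because of the delay, Duhamel's formula defines $f^\tau$ explicitly on successive intervals of length $\tau^2$. By induction, $f^\tau\ge0$, mass is conserved, $\mathcal H(f^\tau(t))$ is locally bounded in $t$, and
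$$
\|f^\tau(t)\|_\infty\le e^{(\mu-1)t/\tau}\|f_0\|_\infty\le e^{Ct}\|f_0\|_\infty .
$$
Put $g^\tau=\mathcal Rf^\tau$. Convexity along characteristics gives
$$
\mathcal H(f^\tau(t))-\mathcal H(f_0)\le\frac1\tau\int_0^t\Big[\mathcal H\big(\mathcal Sf^\tau(s-\tau^2)\big)-\mathcal H(f^\tau(s))\Big]ds .
$$
After inserting (6.1), the integrals of $\mathcal H(f^\tau)$ telescope, and we obtain
$$
\mathcal H(f^\tau(t))+\int_{-\tau^2}^{t-\tau^2}\!\!\int\mathsf Q(g^\tau)\le(1+\tau)\mathcal H(f_0)+2N\int_{-\tau^2}^{t-\tau^2}\!\!\iint L(\mu g^\tau). \tag{6.4}
$$
On bounded time intervals $L(\mu g^\tau)\le Cg^\tau$, so the right-hand side is bounded uniformly in $\tau$. Step 1 also gives $\mathcal H(g^\tau)\le\mathcal H(f^\tau)+C\tau$.

**Step 3: compactness.** We combine velocity averaging with regularity in $v$, following Lions [Li]. Let
$$
y^\tau=\frac1\tau\int_0^{\tau^2}(\mathcal Sf^\tau)(t-s,x-sv,v)\,ds,\qquad F^\tau=f^\tau+y^\tau .
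$$
Then $y^\tau(t)=O(\tau)$ in $L^1\cap L^\infty$, uniformly on $[0,T]$. By (6.2),
$$
\mathcal TF^\tau=\operatorname{div}_v\big(\nabla_vL(g^\tau)+j^\tau\big),\qquad F^\tau-g^\tau=y^\tau-\tau\Delta_vL(g^\tau). \tag{6.5}
$$
The functions $F^\tau$ are bounded in $L^2$. By (6.3) and (6.4), so are $\nabla_vL(g^\tau)$ and $j^\tau$. Hence the velocity averages of $F^\tau$, and therefore those of $g^\tau$, are relatively compact in $L^2_{\rm loc}$. It follows that every fixed mollification of $g^\tau$ in $v$ is relatively compact in $L^1_{\rm loc}$.

For bounded $a,a'\ge0$ and any $\delta>0$, we have $|a-a'|\le\delta+C_\delta|L(a)-L(a')|$. The bound on $\nabla_vL(g^\tau)$ thus shows that these mollifications approximate $g^\tau$ in $L^1_{\rm loc}$, uniformly in $\tau$.

Along a subsequence, $g^\tau\to f$ in $L^1_{\rm loc}$ and a.e. By the second moment bound, we may assume that the densities and momenta also converge in $L^1_{\rm loc}$ and a.e.

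**Step 4: the limit.** Along a further subsequence,
$$
\frac{\nabla_vL(g^\tau)}{\sqrt{g^\tau}}\rightharpoonup\beta_1,\qquad(v-u_{g^\tau})\sqrt{g^\tau}\rightharpoonup\beta_2\qquad\text{in }L^2 .
$$
Since $\sqrt{g^\tau}\to\sqrt f$ in $L^2_{\rm loc}$, we have $\nabla_vL(f)=\sqrt f\,\beta_1$. On $\{\rho_f>0\}$, a.e. convergence gives $\beta_2=(v-u_f)\sqrt f$. Therefore $(v-u_{g^\tau})g^\tau\to\sqrt f\,\beta_2=(v-u_f)f$ in distributions.

By (6.3) and (6.5), $f$ solves (1.1) with datum $f_0$, and $\iint\mathsf D<\infty$. As in (4.1), $f$ conserves mass. Scheffé's lemma then gives $g^\tau\to f$ in $L^1((0,T)\times\Omega\times\mathbb R^N)$. Since $L(\mu g^\tau)\le Cg^\tau$, also $L(\mu g^\tau)\to L(f)$ in $L^1$.

Fatou's lemma and weak lower semicontinuity, applied to (6.4), give for a.e. $t$
$$
\mathcal H(f(t))+\int_0^t\!\!\iint\Big(\frac{|\nabla_vL(f)|^2}f+|v-u_f|^2f-2NL(f)\Big)\le\mathcal H(f_0).
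$$
Since $\int(v-u_f)\cdot\nabla_vL(f)\,dv=-N\int L(f)\,dv$, this is (1.2). ∎

## 7. Proof of Theorem 4

Here $M=e^{h-z}$, and $X_S=Sw$ solves (3.2). Formulas (1.4) and (2.4) remain valid. Take
$$
\theta=\tfrac12\zeta(\varepsilon|w|)\,w\cdot Sw,\qquad V=\tfrac12(Sw+\nabla_v\theta).
$$
The function $\theta$ is Lipschitz and compactly supported in $v$. The derivation of (4.2) and (4.7) is therefore unchanged. Corollary 9 is replaced by an integration by parts:
$$
\int g_S(f-M)\,dv=\int Sw\cdot J\,dv+\rho_f(u_f-u)\cdot S(u_f-u).
$$
Completing the square as in Step 4 of Section 4 gives
$$
\mathcal I\le C\mathsf E+\frac\varepsilon4\int M|Sw-\nabla_v\theta|^2\,dv+\varepsilon\int\big(|V|^2+|\mathcal T\theta|\big)|f-M|\,dv .
$$
The second term is $O(\varepsilon^2)$, because $\nabla_v\theta=Sw$ for $|w|\le1/\varepsilon$.

For any weight $0\le\lambda(w)\le\frac14(1+|w|^2)$, inequality (2.4) gives
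$$
\int\lambda|f-M|\,dv\le\mathsf E+2\int\lambda^2e^\lambda M\,dv\le\mathsf E+C\int\lambda^2e^{-|w|^2/4}\,dv. \tag{7.1}
$$
Take $\lambda=\frac14(1+|w|^2)\min\{1,\varepsilon(1+|w|)\}$. We have $|V|\lesssim|w|$ and $|\mathcal T\theta|\lesssim(1+|w|)^3\mathbf 1_{|w|\le2/\varepsilon}$, so $\varepsilon(|V|^2+|\mathcal T\theta|)\lesssim\lambda$. Hence $\mathcal I\le C(\mathsf E+\varepsilon^2)$.

For small $\varepsilon$, (7.1) also applies with $\lambda=2\varepsilon|\theta|$, and this gives (4.5). Gronwall's lemma completes the proof. ∎
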